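\documentclass[letterpaper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Short proofs of Gardiner's theorems on universal Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner showed that a conformal change of variable can destroy the
universality of a Taylor series, and that a universal Taylor series on the
disc has Plessner points almost everywhere. He deduced both facts from a
theorem about partial sums and minimally thin sets. We give short proofs of
all three results. The theorem on thin sets is obtained from the definition
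of minimal thinness and the maximum principle. The other two are obtained
from Schwarz's lemma, with no use of minimal thinness.
\end{abstract}

\section{Introduction}

Let $\Omega\neq\C$ be a simply connected plane domain and let
$\xi\in\Omega$. For $f$ holomorphic on $\Omega$, write $S_N(f,\xi)$ for its
$N$th Taylor polynomial at $\xi$, and put $S_N=S_N(f,0)$. Suppose that,
whenever $K\subset\C\setminus\Omega$ is compact and $\C\setminus K$ is
connected, each function continuous on $K$ and holomorphic on $K^\circ$ is
the uniform limit on $K$ of a subsequence of $(S_N(f,\xi))$. Then the Taylor
series is called \textit{universal}. The class of such functions $f$, which
goes back to Nestoridis \cite{Ne}, is denoted by $\U(\Omega,\xi)$.

Gardiner \cite{G} settled two questions about these classes. His first
theorem shows that they are not preserved by conformal mappings. Here $\D$ is
the unit disc, $\T=\partial\D$ and $S=\{|\re z|<1\}$.

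\begin{theorem}[Gardiner]
\label{con}Some $f\in\U(S,0)$ satisfies both of the following:\newline
(i) $f\circ F\notin\U(\D,F^{-1}(0))$ for every conformal map $F$ of $\D$
onto $S$;\newline
(ii) $f\circ F\notin\U(S,F^{-1}(0))$ for certain conformal maps $F$ of $S$
onto itself.
\end{theorem}

The second concerns the Stolz regions
$\{z:|z-\zeta|<\alpha(1-|z|)<\alpha t\}$ at a point $\zeta\in\T$, where
$\alpha>1$ and $0<t\leq1$. If $f$ maps each of them onto a dense subset of
$\C$, then $\zeta$ is a \textit{Plessner point} of $f$.

\begin{theorem}[Gardiner]
\label{ple}The Plessner points of any $f\in\U(\D,0)$ have full measure in
$\T$.
\end{theorem}

In \cite{G} both are derived from the next result, which is Theorem 4 there.
A set $E\subset\D$ is \textit{minimally thin} at $\zeta\in\T$ when some Green
potential on $\D$ majorizes the Poisson kernel $(1-|z|^2)/|z-\zeta|^2$ on
$E$. Adding potentials shows that this property passes to finite unions.

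\begin{theorem}[Gardiner]
\label{thin}Let $f$ be holomorphic, and $h$ positive and harmonic, on $\D$.
Suppose that $\{|f|\geq e^h\}$ is minimally thin at $\zeta_0\in\T$, and that
a subsequence $(S_{N_k})$ is uniformly bounded on an open arc of $\T$ about
$\zeta_0$. Then there is a set $E$, minimally thin at $\zeta_0$, such that
$(e^{-h}S_{N_k})$ is uniformly bounded on $\D\setminus E$. For constant $h$
the same therefore holds for $(S_{N_k})$.
\end{theorem}

The original proof of Theorem \ref{thin} uses minimal fine limit theorems to
construct a weak$^*$ limit of weighted harmonic measures, and then shows that
this limit has no atom at $\zeta_0$. Gardiner and Manolaki later strengthened
Theorem \ref{ple} in \cite{GM1} and treated Dirichlet series in \cite{GM2}.
Their arguments rest on a version of the same construction in the Martin
compactification (Proposition 4 of \cite{GM1}).

We dispense with this construction. A potential of the kind used in \cite{G}
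to exclude the atom will serve directly as a majorant in the maximum
principle. Its existence is known from Na\"{\i}m's theory (see \cite{Na} and
Theorem 9.2.7 of \cite{AG}), but we will obtain it from the triangle
inequality.

To pass from Theorem \ref{thin} to Theorems \ref{con} and \ref{ple}, the
paper \cite{G} also uses Lelong-Ferrand's theorem on rays that avoid a thin
set, the minimal thinness almost everywhere of the complement of a sawtooth
region, and the independence of $\U(\Omega,\xi)$ from $\xi$. We replace all
of these, and Theorem \ref{thin} itself, by the following criterion. It
treats the disc and the strip together.

\begin{proposition}
\label{radii}Let $(\Omega,\Lambda)$ be either $(\D,\T)$ or
$(S,\{\re z=1\})$. Let $\Phi:\overline{\D}\to\C$ be a continuous injection
that maps $\D$ holomorphically into $\Omega$. Suppose that $\Phi'$ is bounded
on two distinct radii $[0,\eta_1)$, $[0,\eta_2)$ of $\D$, and that the points
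$\zeta_j=\Phi(\eta_j)$ lie in $\Lambda$. If $f$ is holomorphic on $\Omega$
and $(z-\zeta_1)(z-\zeta_2)f(z)$ is bounded on $\Phi(\D)$, then
$f\notin\U(\Omega,\Phi(0))$.
\end{proposition}

Its precursors are Bayart's theorem \cite{Bay}, that no member of $\U(\D,0)$
is bounded on two discs internally tangent to $\T$ at different points, and
Corollary 5 of \cite{G}. As in \cite{G}, we bound the partial sums on a
crosscut. The saving comes from the freedom to choose the arc on which they
are small: if that arc is long enough, Schwarz's lemma already gives the
bound. (Enlarging a compact set to make its Green function small is a
familiar device in work on Ostrowski gaps; compare \cite{MVY}.)

We share one basic tool with \cite{G}. For a closed segment or proper closed
circular arc $K$, let $g_K$ be the Green function of
$(\C\cup\{\infty\})\setminus K$ with pole at $\infty$, extended continuously
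by $0$ on $K$. Bernstein's lemma (Theorem 5.5.7 of \cite{Ran}) states that
every polynomial $p$ of degree at most $N$ satisfies
\begin{equation}
|p|\leq e^{Ng_K}\max_K|p|\quad\text{on }\C.  \label{bern}
\end{equation}

Section 2 contains the proof of Theorem \ref{thin}. Section 3, which can be
read independently, contains the other proofs.

\section{Proof of Theorem \protect\ref{thin}}

After a rotation, $\zeta_0=1$. Write $D(z,r)$ for the open disc with centre
$z$ and radius $r$, and put $\delta(z)=1-|z|^2$ and
$P(z)=\delta(z)/|1-z|^2$. The Green function of $\D$ is
\begin{equation}
G(z,w)=\frac12\log\left(1+\frac{\delta(z)\delta(w)}{|z-w|^2}\right)
\leq\frac{\delta(z)\delta(w)}{2|z-w|^2},  \label{green}
\end{equation}
and the potentials are the functions $\int G(\cdot,w)\,d\mu(w)$, where $\mu$
is a positive measure on $\D$ with $\int\delta\,d\mu<\infty$.

\begin{lemma}
\label{bar}Let $A\subset\D$ be minimally thin at $1$, and let $M>0$. There is
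a potential $v$ such that $v\geq M\delta$ at all points of $A$ near $1$, and
$\{v\geq\delta/2\}$ is minimally thin at $1$.
\end{lemma}

\begin{proof}
Take a potential that majorizes $(2M+2)P$ on $A$. Discard the part of its
measure on a large compact subset of $\D$, so that the remaining measure
$\mu$ satisfies $\int\delta\,d\mu\leq1/4$. Define the potentials
\begin{equation*}
u=\int G(\cdot,w)\,d\mu(w),\qquad v=\int G(\cdot,w)|1-w|^2\,d\mu(w).
\end{equation*}
By (\ref{green}) the discarded part contributes $O(\delta)=o(P)$ as $z\to1$,
so $u\geq(2M+1)P$ on $A$ near $1$. From
$|1-z|^2\leq2|1-w|^2+2|z-w|^2$ and (\ref{green}) we get
\begin{equation*}
|1-z|^2G(z,w)\leq2|1-w|^2G(z,w)+\delta(z)\delta(w),
\end{equation*}
and likewise with $z$ and $w$ interchanged. Integrating both inequalities
against $d\mu(w)$ and dividing by $\delta(z)$ gives
\begin{equation*}
\frac uP\leq\frac{2v}{\delta}+\frac14,\qquad
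\frac v\delta\leq\frac{2u}{P}+\frac14.
\end{equation*}
The first shows that $v\geq M\delta$ on $A$ near $1$. The second shows that
$8u\geq P$ on $\{v\geq\delta/2\}$.
\end{proof}

\bigskip

Now let $f$, $h$ and $(N_k)$ be as in the theorem, with $N_k\geq1$, and put
\begin{equation*}
A=\{|f|\geq e^h\}\cup\{P\leq1\},\qquad U=\D\setminus A.
\end{equation*}
The function $\min\{P,1\}$ is a potential, because a bounded harmonic
function with boundary values $0$ on $\T\setminus\{1\}$ vanishes. Hence $A$
is minimally thin at $1$. The open set $U$ lies in $\{P>1\}=D(1/2,1/2)$, so
$\partial U\subset A\cup\{1\}$.

Choose $a\geq1$ and a proper closed arc $K\subset\T$, centred at $1$, on
which $|S_{N_k}|\leq a$ for all $k$. The functions
\begin{equation*}
u_k(z)=\frac1{N_k}\left(\log\left|\frac{f(z)-S_{N_k}(z)}{2az^{N_k}}\right|
-h(z)\right)
\end{equation*}
are subharmonic (or identically $-\infty$) on $\D$. On $\overline U\cap\D$ we
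have $|f|\leq e^h$, and so $|f-S_{N_k}|\leq2ae^{h+N_kg_K}$ by (\ref{bern}).
Since $g_K|_{\D}$ extends harmonically across $\T$ near $1$ by reflection,
there are $M,r>0$, independent of $k$, such that
\begin{equation}
u_k(z)\leq g_K(z)+\log\frac1{|z|}\leq M\delta(z)\qquad
(z\in\overline U\cap\D\cap D(1,r)).  \label{near}
\end{equation}
Take $v$ from Lemma \ref{bar}, and reduce $r$ so that $v\geq M\delta$ on
$A\cap D(1,r)$. This set is non-empty, so $v>0$ throughout $\D$.

We claim that $u_k\leq v$ on $U$ for all large $k$. By (\ref{near}), this
inequality holds on $\partial U\cap D(1,r)\setminus\{1\}$, and
$\limsup(u_k-v)\leq0$ as $z\to1$ in $U$. The rest of $\partial U$ is a
compact set $L\subset\D$, on which $v\geq c$ for some $c>0$. Choose
$\rho\in(e^{-c},1)$ with $L\subset D(0,\rho)$. For large $k$ we have
$|f-S_{N_k}|\leq1$ on $\{|z|=\rho\}$. Then $u_k\leq\log(1/\rho)<c$ on this
circle, and hence on $L$. The maximum principle, applied to $u_k-v$ on $U$,
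proves the claim.

The set $E=A\cup\{v\geq\delta/2\}$ is minimally thin at $1$. As
$|z|\leq e^{-\delta(z)/2}$, the claim yields
\begin{equation*}
|S_{N_k}|\leq|f|+2ae^h\left(|z|e^v\right)^{N_k}\leq3ae^h
\quad\text{on }\D\setminus E
\end{equation*}
for all large $k$. The finitely many remaining polynomials $S_{N_k}$ are
bounded on $\D$, so Theorem \ref{thin} is proved.

\section{The remaining proofs}

\begin{proof}[Proof of Proposition \protect\ref{radii}]
Let $\xi=\Phi(0)$ and $\gamma=\Phi([0,\eta_1]\cup[0,\eta_2])$, and let $I$ be
a closed arc of $\Lambda$ with endpoints $\zeta_1,\zeta_2$. The Jordan curve
$\gamma\cup I$ bounds a domain $W\subset\Omega$.

We first find a compact arc $K\neq\Lambda$ with $I\subset K\subset\Lambda$
and
\begin{equation}
g_K(\Phi(r\eta_j))\leq1-r\qquad(0\leq r\leq1,\ j=1,2).  \label{flat}
\end{equation}
For the strip, let $K_n=[1-in,1+in]$; then $g_{K_n}(0)=\sinh^{-1}(1/n)$. For
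the disc, let $K_n$ be closed arcs increasing to $\T$ minus a point outside
$I$; then $g_{K_n}(0)=-\log\operatorname{cap}K_n=-\log\sin(\ell_n/4)$, where
$\ell_n$ is the length of $K_n$. In both cases $g_{K_n}(0)\downarrow0$. By
the theorems of Harnack and Dini, $g_{K_n}\downarrow0$ uniformly on compact
subsets of $\Omega\cup\bigcup_nK_n$. For large $n$, odd reflection near
$\zeta_1$ and $\zeta_2$ therefore extends the functions $g_{K_n}|_\Omega$ to
harmonic functions that tend uniformly to $0$ on a fixed neighbourhood of
$\gamma$. Their gradients then tend uniformly to $0$ on $\gamma$. Since
$\Phi'$ is bounded on the two radii and $g_{K_n}(\zeta_j)=0$, integration
along these radii gives (\ref{flat}) with $K=K_n$ for large $n$.

Suppose that $f\in\U(\Omega,\xi)$. Choose partial sums $T_k=S_{N_k}(f,\xi)$
that tend to $0$ uniformly on $K$ and satisfy $|T_k|\leq1$ there. Let
$q(z)=(z-\zeta_1)(z-\zeta_2)$, let $C$ be an upper bound for $|qf|+|q|$ on
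$\Phi(\D)$, and let $\psi$ be holomorphic on $\Omega$ with real part $g_K$.
By (\ref{bern}), the function
\begin{equation*}
\left(q\,(f-T_k)\,e^{-N_k\psi}\right)\circ\Phi
\end{equation*}
is bounded by $C$ on $\D$. It vanishes to order at least $N_k$ at $0$, so
Schwarz's lemma and (\ref{flat}) give
\begin{equation*}
|q\,(f-T_k)|(\Phi(r\eta_j))\leq C\left(re^{1-r}\right)^{N_k}\leq C
\qquad(0\leq r<1).
\end{equation*}

Thus the polynomials $qT_k$ are bounded by $2C$ on $\gamma$, while
$\varepsilon_k=\max_I|qT_k|\to0$. For large $k$ the two-constants theorem
gives $|qT_k|\leq\varepsilon_k^{\omega}(2C)^{1-\omega}$ on $W$, where
$\omega>0$ is the harmonic measure of $I$ in $W$. Hence $T_k\to0$ on $W$. But
$T_k\to f$ near the point $\xi\in\partial W$. So $f$ vanishes on a non-empty
open set, and $f\equiv0$, contrary to universality.
\end{proof}

\bigskip

The next proof uses the classical sawtooth construction of Luzin and
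Privalov, as do the proofs in \cite{G} and \cite{GM1}.

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{ple}]
Let $f\in\U(\D,0)$. By Plessner's theorem (Theorem 6.13 of \cite{Pomm}), $f$
has a finite angular limit at almost every point of $\T$ that is not a
Plessner point. Let $\Delta_\zeta$ be the interior of the convex hull of
$D(0,1/2)\cup\{\zeta\}$. If the theorem fails for $f$, then for some $a$ the
closed set
\begin{equation*}
J=\{\zeta\in\T:|f|\leq a\text{ on }\Delta_\zeta\}
\end{equation*}
has positive measure. The domain $V=\bigcup_{\zeta\in J}\Delta_\zeta$ has the
form $\{re^{i\theta}:0\leq r<R(\theta)\}$, where $R\geq1/2$ is a supremum of
translates of one Lipschitz function. So $\partial V$ is a rectifiable Jordan
curve containing $J$.

Let $\Phi$ map $\D$ conformally onto $V$, with $\Phi(0)=0$. For such a domain
the theorems of Carath\'eodory and of F. and M. Riesz say that $\Phi$ extends
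to a homeomorphism of the closures, that $\Phi'\in H^1$, and that $\Phi$ maps
null subsets of $\T$ to sets of zero length (see Section VI.1 of
\cite{GaMa}). Hence $\Phi^{-1}(J)$ has positive measure, and $\Phi'$ has a
finite radial limit almost everywhere. We can therefore choose distinct
$\eta_1,\eta_2\in\Phi^{-1}(J)$ such that $\Phi'$ is bounded on both radii
$[0,\eta_j)$. As $|f|\leq a$ on $V$, this contradicts Proposition
\ref{radii}.
\end{proof}

\bigskip

For Theorem \ref{con} we also need an example. The following is essentially a
special case of Proposition 7 of \cite{G}, and we prove it by a shortened
form of the same method. We use Mergelyan's theorem: if $K$ is compact and
$\C\setminus K$ is connected, then every function continuous on $K$ and
holomorphic on $K^\circ$ is a uniform limit of polynomials on $K$.

\begin{proposition}
\label{ex}There exists $f\in\U(S,0)$ with $|(1-z^2)f(z)|\leq1$ on $\D$.
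\end{proposition}

\begin{proof}
Let $(p_n)$ list the polynomials with coefficients in
$\mathbb{Q}+i\mathbb{Q}$, each infinitely often, and put
\begin{equation*}
K_n=\{x+iy:1\leq|x|\leq n+1,\ |y|\leq n\},\quad
L_n=\{x+iy:x^2+y^2/n^2\leq1\}.
\end{equation*}
These sets meet only at $\pm1$, and their union has connected complement.

Start with $f_0=0$ and $m_0=0$. Given a polynomial $f_{n-1}$, choose an
integer $m_n>\max\{m_{n-1},\deg f_{n-1}\}$. Define
$\phi=z^{-m_n}(p_n-f_{n-1})$ on $K_n$, and extend $\phi$ continuously to
$L_n$ by
\begin{equation*}
\phi(z)=\phi(1)\frac{1+z}{2}e^{t(z-1)}+\phi(-1)\frac{1-z}{2}e^{-t(z+1)}.
\end{equation*}
As $t\to+\infty$ this expression stays bounded on $L_n$, and tends to $0$
uniformly there outside any neighbourhood of $\{\pm1\}$. Fix $t$ so that
$|(1-z^2)z^{m_n}\phi|<2^{-n}$ on $L_n$. Mergelyan's theorem provides a
polynomial $Q$ so close to $\phi$ on $K_n\cup L_n$ that
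$f_n=f_{n-1}+z^{m_n}Q$ satisfies
\begin{equation*}
|(1-z^2)(f_n-f_{n-1})|<2^{-n}\ \text{ on }L_n,\qquad
|f_n-p_n|<2^{-n}\ \text{ on }K_n.
\end{equation*}

Every $L_n$ contains $\D$, and each compact subset of $S$ lies in $L_n$ for
large $n$. Hence $(f_n)$ converges locally uniformly on $S$ to a function $f$
with the stated bound, and $f_n=S_{m_{n+1}-1}(f,0)$. Each compact subset of
$\C\setminus S$ lies in $K_n$ for large $n$, so the second inequality and
Mergelyan's theorem show that $f\in\U(S,0)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{con}]
Take $f$ from Proposition \ref{ex}. The function $\tau(z)=\tan(\pi z/4)$ is
univalent on $\{|\re z|<2\}$ and fixes $\pm1$. It maps $S$ onto $\D$, and the
line $\{\re z=1\}$ onto the open right half of $\T$. In case (i), we have
$F^{-1}=\sigma\circ\tau$ for some automorphism $\sigma$ of $\D$. In case
(ii), we define $F$ by $F^{-1}=\tau^{-1}\circ\sigma\circ\tau$, where $\sigma$
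is any automorphism of $\D$ that sends both $1$ and $-1$ into the open right
half of $\T$.

Let $\Omega$ be the domain of $F$, and let $\Lambda$ be as in Proposition
\ref{radii}. In either case $\Phi=F^{-1}$ extends univalently to a
neighbourhood of $\overline{\D}$, and the points $\zeta_1=\Phi(1)$ and
$\zeta_2=\Phi(-1)$ lie in $\Lambda$. With $B=\max_{\overline{\D}}|\Phi'|$ we
have, for $z\in\D$ and $w=\Phi(z)$,
\begin{equation*}
|(w-\zeta_1)(w-\zeta_2)(f\circ F)(w)|\leq B^2|(1-z^2)f(z)|\leq B^2.
\end{equation*}
Proposition \ref{radii} now gives $f\circ F\notin\U(\Omega,F^{-1}(0))$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} D. H. Armitage and S. J. Gardiner, \textit{Classical Potential
Theory}. Springer, London, 2001.

\bibitem{Bay} F. Bayart, Boundary behavior and Ces\`aro means of universal
Taylor series. Rev. Mat. Complut. 19 (2006), 235--247.

\bibitem{G} S. J. Gardiner, Universal Taylor series, conformal mappings and
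boundary behaviour. Ann. Inst. Fourier (Grenoble) 64 (2014), 327--339.
Results are numbered here as in arXiv:1301.2082.

\bibitem{GM1} S. J. Gardiner and M. Manolaki, A convergence theorem for
harmonic measures with applications to Taylor series. Proc. Amer. Math. Soc.
144 (2016), 1109--1117.

\bibitem{GM2} S. J. Gardiner and M. Manolaki, Boundary behaviour of Dirichlet
series with applications to universal series. Bull. Lond. Math. Soc. 48
(2016), 735--744.

\bibitem{GaMa} J. B. Garnett and D. E. Marshall, \textit{Harmonic Measure}.
Cambridge University Press, Cambridge, 2005.

\bibitem{MVY} J. M\"uller, V. Vlachou and A. Yavrian, Universal
overconvergence and Ostrowski-gaps. Bull. London Math. Soc. 38 (2006),
597--606.

\bibitem{Na} L. Na\"{\i}m, Sur le r\^ole de la fronti\`ere de R. S. Martin
dans la th\'eorie du potentiel. Ann. Inst. Fourier (Grenoble) 7 (1957),
183--281.

\bibitem{Ne} V. Nestoridis, Universal Taylor series. Ann. Inst. Fourier
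(Grenoble) 46 (1996), 1293--1306.

\bibitem{Pomm} Ch. Pommerenke, \textit{Boundary Behaviour of Conformal Maps}.
Springer, Berlin, 1992.

\bibitem{Ran} T. Ransford, \textit{Potential Theory in the Complex Plane}.
Cambridge University Press, Cambridge, 1995.
\end{thebibliography}

\end{document}
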